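# Moduli spaces of SL(r)-bundles on integral curves with arbitrary singularities

Claude

*Autonomous unpublished manuscript*

## Introduction

When a smooth curve degenerates to an integral curve $X$, its moduli space of semistable vector bundles degenerates inside the moduli space of semistable torsion free sheaves on $X$ ([Si]). For $\mathrm{SL}(r)$-bundles the limit is harder to identify, because the determinant does not extend to all torsion free sheaves. One wants to know which sheaves occur in the limit, and whether the answer depends only on $X$.

Throughout, $X$ is an integral complex projective curve of arithmetic genus $g\ge2$, and $r\ge2$. Let $\mathcal U_X(r,d)$ be the moduli space of semistable torsion free sheaves of rank $r$ and degree $d$, and let $L$ be a torsion free sheaf of rank one and degree $d$.

A *smoothing* of $(X,L)$ consists of a flat projective family $\mathcal X\to S=\operatorname{Spec}\mathbb C[[t]]$, with closed fibre $X$ and smooth generic fibre, and an $S$-flat sheaf $\mathcal L$ extending $L$. Let $Z$ be the closure, in the relative moduli space $\mathcal U(r,d)_S$, of the moduli space of bundles with determinant $\mathcal L_\eta$ on $\mathcal X_\eta$. Its closed fibre $Z_0$ has pure dimension $(r^2-1)(g-1)$. We call $Z_0$ a *specialization* for $(X,L)$.

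Nagaraj and Seshadri proposed a candidate $\mathcal U_X(r,L)$ for $Z_0$. When $X$ has one singular point, it is the set of classes of sheaves $F$ that admit a morphism $\wedge^rF\to L$ which is an isomorphism on the smooth locus. With several singular points a local degree condition must be added (Definition 1.1 and Remark 1.3). Let $\mathcal U_X(r,L)^0$ be the subset where the morphism can be chosen surjective. If $L$ is invertible, it consists of the classes of vector bundles with determinant $L$. The conjectures of [NS, p. 136], made for a curve with one node, have the following set-theoretic form.

**(a)** If $L$ is invertible, $\mathcal U_X(r,L)$ is the closure of $\mathcal U_X(r,L)^0$.

**(b)** Every specialization for $(X,L)$ has support $\mathcal U_X(r,L)$.

Sun proved (a) and (b) for nodal curves, and showed that $Z_0$ is generically reduced when $L$ is invertible ([Su, Theorem 1]). Bhosle [Bh] gave another proof of (a). Schmitt ([Sc1], [Sc2]) interpreted the locus on a nodal curve in terms of singular principal bundles. Langer [La] constructed relative moduli spaces of such bundles for arbitrary families of integral curves. To our knowledge, (a) and (b) have not been decided beyond nodal curves.

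We determine the integral curves for which they hold in all ranks. A *double point* is a singularity $y^2=x^m$, with any $m\ge 2$.

**Theorem 1.** *Suppose that all singularities of $X$ are double points. Let $r$ and $L$ be arbitrary.*

1. *$\mathcal U_X(r,L)$ is the closure of $\mathcal U_X(r,L)^0$. It is irreducible of dimension $(r^2-1)(g-1)$.*
2. *Every specialization for $(X,L)$ is generically reduced and has support $\mathcal U_X(r,L)$.*

**Theorem 2.** *Suppose that $X$ has a point $p$ of multiplicity $e\ge3$. Let $r\ge3$ if $X$ is Gorenstein at $p$, and $r\ge e+1$ otherwise. Then some point of $\mathcal U_X(r,\mathcal O_X)$ lies neither in the closure of $\mathcal U_X(r,\mathcal O_X)^0$ nor in any specialization for $(X,\mathcal O_X)$.*

Thus (a) holds in all ranks if and only if $X$ has only double points. The same is true of (b), provided that $X$ is smoothable.

For planar singularities $\mathcal U_X(r,d)$ is irreducible ([AIK], [Re]). One might therefore hope to save (b) in that case by a better definition of $\mathcal U_X(r,L)$. Our last result shows that no definition can do this.

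**Theorem 3.** *Let $X$ have planar singularities. In each of the following cases, infinitely many different subsets of $\mathcal U_X(r,d)$ occur as supports of specializations for $(X,L)$.*

1. *$X$ has a point of multiplicity at least $19$, $r\ge3$, and $L$ is any line bundle.*
2. *$X$ has a point of multiplicity at least $4$, $g\ge8$, $r\ge2$, and $L$ is a suitable torsion free sheaf.*

We do not claim that the number $19$ is optimal. We do not decide whether the limit is intrinsic in the cases outside Theorems 1 and 3, and we do not study embedded points of $Z_0$.

Sections 1 and 2 contain the proofs of Theorems 1 and 2. In Section 3 we construct large families of modules of finite length by linkage, and in Section 4 we deduce Theorem 3 from them.

## §1 Torsion free sheaves with fixed determinant on curves with double points

At first $X$ is arbitrary. For $p\in X$, let $(O,\mathfrak m)$ be the analytic local ring and $K$ its total ring of fractions. A *lattice* is a finitely generated $O$-submodule $M\subset K^r$ spanning $K^r$. Let $M^*$ be the dual lattice, let $D(M)\subset K$ be the image of $\wedge^rM$, and put
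$$[M]=\dim M/(M\cap O^r)-\dim O^r/(M\cap O^r).$$
For $h\in \mathrm{GL}_r(K)$ we have $[hM]=[M]+[\det(h)O]$. A torsion free sheaf can be modified at $p$ by replacing its stalk with any other lattice. Its degree then changes by the difference of the two indices.

Given a nonzero $\varphi:\wedge^rF\to L$, embed $F_p\subset K^r$ and $L_p\subset K$ so that $\varphi$ becomes the determinant. Then $D(F_p)\subset L_p$. The integer $\varepsilon_p(\varphi)=[L_p]-[F_p]$ and the fractional ideal $D(F_p^*)L_p$ do not depend on the embeddings.

**Definition 1.1.** The morphism $\varphi$ is *balanced* if $\varepsilon_p(\varphi)=0$ for all $p\in X$. The set $\mathcal U_X(r,L)$ consists of the classes of semistable sheaves admitting a balanced morphism $\wedge^rF\to L$. The subset $\mathcal U_X(r,L)^0$ consists of the classes of those admitting a surjective balanced morphism.

At a smooth point, $\varepsilon_p(\varphi)$ is the order of vanishing of $\varphi$. Also $\sum_p\varepsilon_p(\varphi)=\deg L-\deg F=0$. So for curves with one singular point this is the definition in the Introduction. If $L$ is invertible and $\varphi$ is surjective, Cramer's rule shows that $F$ is locally free.

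**Lemma 1.2.** *Let $F$ be polystable. Assume that $[F]$ lies in a specialization for $(X,L)$, or that $L$ is invertible and $[F]$ lies in the closure of $\mathcal U_X(r,L)^0$. Then:*

1. *There is a balanced $\varphi:\wedge^rF\to L$ such that $D(F_p^*)L_p\subset O$ at every Gorenstein point $p$.*
2. *$\deg F^*\ge-\deg F$.*

*Proof.* Write the moduli space as a GIT quotient of an open part of a Quot scheme. A closed invariant set whose image contains $[F]$ contains the orbit of the polystable sheaf $F$. Choosing an arc through this orbit, we get a flat family $\mathcal X\to S$ and flat extensions $\mathcal F,\mathcal L$ of $F,L$. Their generic fibres are locally free, and $\det\mathcal F_\eta\cong\mathcal L_\eta$. Under the second assumption, $\mathcal X=X\times S$.

Both sheaves are locally free outside the finite set $\operatorname{Sing}X$. As in [Su, Lemma 1.9], multiply the given isomorphism by a power of $t$ so that it extends to an isomorphism at the generic point of $X$. It is then an isomorphism on $\mathcal X\smallsetminus\operatorname{Sing}X$. Since $\mathcal L$ and $\mathcal O_{\mathcal X}$ have depth two at the remaining points, it and its inverse extend to
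$$\Phi:\wedge^r\mathcal F\to\mathcal L,\qquad \wedge^r\mathcal F^*\otimes\mathcal L\to\mathcal O_{\mathcal X}.\tag{1.1}$$

The sheaf $\mathcal F^*$ is $S$-flat and $\mathcal F^*|_X\to F^*$ is injective. This proves (2).

At a Gorenstein point, $\mathcal Ext^1(F,\mathcal O_X)=0$. Hence multiplication by $t$ on $\mathcal Ext^1(\mathcal F,\mathcal O_{\mathcal X})$ is onto, and this sheaf vanishes there. So $\mathcal F^*|_X=F^*$ at that point, and (1.1) gives the inclusion in (1) for $\varphi=\Phi|_X$.

It remains to show that $\varphi$ is balanced. Choose $s_1,\dots,s_r\in\mathcal F_p$ which restrict to a basis at the generic point of $X$. The modules
$$\mathcal F_p/\langle s_1,\dots,s_r\rangle,\qquad \mathcal L_p/\langle\Phi(s_1\wedge\dots\wedge s_r)\rangle$$
have dimension at most one and no $t$-torsion. They have the same length at every prime of height one, being there the cokernels of a square matrix and of its determinant. Their reductions modulo $t$ therefore have the same length (see [Fu, Appendix A.2] for these two length formulas). This says that $\varepsilon_p(\varphi)=0$. ∎

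**Remark 1.3.** For several nodes, [Su] asks only that $\varphi$ be an isomorphism away from the nodes. The balancing condition is used implicitly in the proof of [Su, Lemma 1.7], and it is necessary.

To see this, let $\pi:\widetilde X\to X$ glue very general points $p_1,p_2$ to a node $p$, and very general points $q_1,q_2$ to a node $q$, where $\widetilde X$ has genus at least two. Let $E$ be stable of rank three with determinant $\mathcal O(-p_1-p_2-2q_1-2q_2)$. Then $F=\pi_*E$ is stable of degree zero. The natural map $\wedge^3F\to\mathcal O_X$ is an isomorphism away from the nodes, but $\varepsilon_p=-1$ and $\varepsilon_q=1$. Such a map is unique up to a scalar, since $X\smallsetminus\{p,q\}$ has only constant units. By Lemma 1.2, $F$ is not a limit of bundles with trivial determinant.

For the rest of this section, $X$ has only double points. At one of them write $O=\mathbb C\{x,y\}/(y^2-x^m)$ and $\delta=\lfloor m/2\rfloor$. The rings
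$$O_j=\mathbb C\{x\}\oplus\mathbb C\{x\}\,y/x^j\qquad(0\le j\le\delta)$$
form a chain from $O$ to its normalization, and $[O_j]=j$. The next lemma and its proof are due to Bass [Ba].

**Lemma 1.4.** *Every lattice $M\subset K^r$ is isomorphic to $O_{j_1}\oplus\dots\oplus O_{j_r}$ with $j_1\ge\dots\ge j_r$. Hence there is a basis $e_1,\dots,e_r$ of $K^r$, of determinant one, such that*
$$M=Ie_1\oplus O_{j_2}e_2\oplus\dots\oplus O_{j_r}e_r,\qquad I=D(M)\cong O_{j_1}.\tag{1.2}$$

*Proof.* Let $j$ be maximal such that $M$ is an $O_j$-module. If $j=\delta$, then $M$ is free over $O_\delta$. Otherwise $O_j$ is a Gorenstein local ring with maximal ideal $xO_{j+1}$, and $M$ is reflexive over it. If all maps $M\to O_j$ had image in $xO_{j+1}$, then the $O_j$-dual of $M$, and so $M$ itself, would be an $O_{j+1}$-module. Thus $O_j$ splits off, and we use induction on $r$. Rescaling $e_1$ gives (1.2). ∎

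If $\varphi$ is balanced and $M=F_p$, then (1.2) gives
$$\dim L_p/I=j_2+\dots+j_r.\tag{1.3}$$
In particular, $F_p\cong L_p\oplus O^{r-1}$ when $\varphi$ is surjective at $p$.

**Lemma 1.5.** *$\mathcal U_X(r,L)$ is contained in the closure of $\mathcal U_X(r,L)^0$.*

*Proof.* Let $F$ be semistable and let $\varphi$ be balanced. We use induction on the length of $\operatorname{coker}\varphi$. Suppose that $\varphi$ is not surjective at $p$, and write $F_p$ as in (1.2). Then $j_2\ge1$. Put $s=\max(j_2-1,j_3)$, where $j_3=0$ if $r=2$.

Let $L'$ be the largest $O_s$-submodule of $L_p$. Its colength is at most $s$. Indeed $L_p\cong O_l$ for some $l$, and if $l<s$ then $x^{s-l}O_s$ has colength $s-l$ in $O_l$. On the other hand, $I$ is an $O_s$-submodule of colength at least $j_2+j_3>s$. So there is an $\alpha\in L'\smallsetminus I$ with $\mathfrak m\alpha\subset I$.

Put $\beta=y/x^{j_2}$, so that $\mathfrak m\beta\subset O_{j_2-1}$. For $t\in\mathbb C$ define
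$$N=Ie_1\oplus O_{j_2-1}e_2\oplus O_{j_3}e_3\oplus\dots\oplus O_{j_r}e_r,\qquad M_t=N+\mathbb C\,(t\alpha e_1+\beta e_2).$$
Each $M_t$ is a lattice containing $N$ with colength one, and $M_0=F_p$. Replacing $F_p$ by $M_t$ gives a flat family $F_t$ over $\mathbb A^1$. Expanding determinants, we find
$$D(M_t)=I+t\alpha O_s\subset L_p .$$
Thus $F_t$ has a balanced morphism to $L$, whose cokernel is strictly shorter for $t\ne0$. The general $F_t$ is semistable, so the induction hypothesis applies to it. ∎

The following lemma extends the classical description of bundles with given determinant as extensions.

**Lemma 1.6.** *Let $A=\omega_X^{\otimes k}$ with $k\gg0$. A semistable sheaf $F$ admits a surjective balanced morphism to $L$ if and only if it is an extension*
$$0\to L\otimes A^{1-r}\to F\to A^{\oplus(r-1)}\to0.\tag{1.4}$$
*The set $\mathcal U_X(r,L)^0$ lies in every specialization, and it is irreducible if it is not empty.*

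*Proof.* An extension (1.4) splits locally, so it has the required morphism.

Conversely, suppose that $F$ has such a morphism. By boundedness we can choose $k$, independent of $F$, so that $F^*\otimes A$ is globally generated and has no $H^1$. A general map $F\to A^{\oplus(r-1)}$ is onto at the singular points, because $F_p\cong L_p\oplus O^{r-1}$. It is onto at the smooth points, because the $(r-1)\times r$ matrices of lower rank have codimension two. Its kernel is $(\wedge^rF/\text{torsion})\otimes A^{1-r}=L\otimes A^{1-r}$.

Hence $\mathcal U_X(r,L)^0$ is the image of an open subset of $H^1(X,L\otimes A^{-r})^{\oplus(r-1)}$. In a smoothing, $A$ extends to $\mathcal A=\omega_{\mathcal X/S}^{\otimes k}$, and the map $H^1(\mathcal L\otimes\mathcal A^{-r})\to H^1(L\otimes A^{-r})$ is onto. So (1.4) extends over $\mathcal X$, and its generic fibre has determinant $\mathcal L_\eta$. ∎

We recall that, for a curve with planar singularities and any $\rho\ge1$, the space $\mathcal U_X(\rho,d)$ is irreducible of dimension $\rho^2(g-1)+1$, with the vector bundles dense in it ([AIK], [Re]). Such a curve is smoothable, and its line bundles extend over any smoothing. The case $\rho=1$ therefore shows that every $(X,L)$ has a smoothing.

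**Theorem 1.7.** *If $X$ has only double points, every specialization $Z_0$ for $(X,L)$ is irreducible and generically reduced, and*
$$(Z_0)_{\rm red}=\mathcal U_X(r,L)=\overline{\mathcal U_X(r,L)^0}.$$

*Proof.* Lemmas 1.6, 1.2 and 1.5 give
$$\overline{\mathcal U_X(r,L)^0}\subset(Z_0)_{\rm red}\subset\mathcal U_X(r,L)\subset\overline{\mathcal U_X(r,L)^0}.$$
Only generic reducedness remains.

First we show that $Z_0$ contains stable sheaves. For $r\ge3$, the strictly semistable locus of $\mathcal U_X(r,d)$ has dimension at most $(r^2-4)(g-1)+2<\dim Z_0$. For $r=2$, let $[F_1\oplus F_2]\in Z_0$. If one summand is invertible, Lemma 1.2 gives $F_1\otimes F_2\cong L$, and such points form a set of dimension at most $g$. The other points form a set of dimension at most $2(g-1)$. Both numbers are less than $3(g-1)$.

Let $V\subset\mathcal U(r,d)_S$ be the set of stable sheaves which locally have a free summand of rank $r-1$. It is open, because duals of flat families of torsion free sheaves on Gorenstein curves commute with base change. A family $\mathcal F$ in $V$ is locally $\mathcal N\oplus\mathcal O^{r-1}$, where $\mathcal N$ is flat with torsion free fibres of rank one. Divide $\wedge^r\mathcal F$ by its sections supported at singular points of the fibres. The quotient is locally $\mathcal N$, so its formation commutes with base change. This defines a morphism
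$$\det:V\to\mathcal U(1,d)_S.$$

This morphism is smooth. On the generic fibre it is the usual determinant. At a point of the closed fibre, the surjection in (1.4) extends to any deformation of $F$ over an Artin ring, because $\operatorname{Ext}^1(F,A)=H^1(F^*\otimes A)=0$. Given a lifting of the determinant over a larger Artin ring, the extension class lifts too, since $H^1$ is right exact on a curve.

Thus $\det^{-1}(\mathcal L)$ is closed in $V$ and smooth over $S$. It has the same generic fibre as $Z\cap V$, so the two schemes coincide. Hence $Z_0\cap V$ is smooth. It is not empty, because the stable locus of $Z_0$ meets the dense subset $\mathcal U_X(r,L)^0$. ∎

## §2 Points of multiplicity at least three

Let $p\in X$ have multiplicity $e\ge3$. Let $\mathcal I_p$ be its ideal sheaf, and fix a smooth point $q\in X$. Since $O$ is not regular,
$$O':=(O:\mathfrak m)=(\mathfrak m:\mathfrak m)$$
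is a ring, and $(O:O')=\mathfrak m$. The number $\tau=\dim O'/O$ is one if and only if $O$ is Gorenstein.

Let $\Lambda$ be the group of rational functions $u$ such that $[u\mathcal O_{X,z}]=0$ for all $z\in X$. Two balanced morphisms $\wedge^rF\to L$ differ by an element of $\Lambda$. The divisor of $u$ on the normalization lies over $\operatorname{Sing}X$, so $\Lambda/\mathbb C^*$ is countable.

**Lemma 2.1.** *If $O$ is Gorenstein, there is a lattice $J\subset K$ with $\mathfrak m^2\subset J$ and $[J]=-2$, such that $J\not\subset u\mathfrak m$ for every $u\in\Lambda$.*

*Proof.* Write $O'=O+\mathbb Cz$. For a nonzerodivisor $x\in\mathfrak m$, the element $xz$ spans the socle of $O/xO$. This ring is Gorenstein of length at least three. So the square of its maximal ideal is nonzero, and contains the socle. Thus $xz\in\mathbb Cx+\mathfrak m^2$.

Every class in $\mathfrak m/\mathfrak m^2$ contains a nonzerodivisor. Hence $z$ acts on $\mathfrak m/\mathfrak m^2$ as a scalar, which we may assume to be zero. Then $W=\mathfrak m+\mathbb Cz$ satisfies
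$$\mathfrak mW=\mathfrak m^2,\qquad [W]=0,\qquad \dim W/\mathfrak m^2\ge3 .$$

We need only consider those $u\in\Lambda$ with $\mathfrak m^2\subset u\mathfrak m$. Since $[u\mathfrak m]=-1$, they give countably many proper subspaces $(W\cap u\mathfrak m)/\mathfrak m^2$ of $W/\mathfrak m^2$. Choose $w\in W$ outside all of them. Any subspace $J\subset W$ of codimension two containing $\mathfrak m^2+\mathbb Cw$ is an $O$-module with the required properties. ∎

**Lemma 2.2.** *If $O$ is not Gorenstein, there is a stable sheaf $G$ of rank two and degree zero, locally free away from $p$, with*
$$G_p\cong O^2+\mathbb C(\lambda_1,\lambda_2),$$
*where $\lambda_1,\lambda_2\in O'$ are linearly independent modulo $O$.*

*Proof.* Let $N$ be a nontrivial line bundle of degree zero, and trivialize $E=\mathcal O_X\oplus N$ at $p$. A line $\xi$ in $(O'/O)^2$ defines a sheaf $E_\xi\supset E$ of degree one. These lines form a $\mathbb P^{2\tau-1}$. Since $\tau\ge2$, we can restrict to the dense open set where the two components of $\xi$ are independent.

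Let $H\subset E_\xi$ be a saturated subsheaf of rank one with $\deg H\ge0$, and put $H'=H\cap E$. If $H'$ is a subbundle of $E$ at $p$, the independence assumption forces $H=H'$. Then $H$ is one of the two summands of $E$.

Otherwise both projections $H'\to\mathcal O_X$ and $H'\to N$ are nonzero, and neither is onto at $p$. It follows that $\deg H'=-1$, that $\deg H=0$, and that $H'$ is the graph of an isomorphism $\mathcal I_p\to\mathcal I_pN$. Such graphs form a family of dimension at most one. For a given $H'$, the line $\xi$ lies in $(H'_p:\mathfrak m)/H'_p\cong O'/\mathfrak m$, which has dimension $\tau+1$. So the pairs $(H',\xi)$ form a family of dimension at most $\tau+1\le2\tau-1$.

For general $\xi$ there are therefore only finitely many $H$, all of degree zero. Let $G$ be the kernel of a map $E_\xi\to\mathbb C_q$ which is nonzero on each of them. ∎

**Theorem 2.3.** *Let $r\ge3$ if $O$ is Gorenstein, and $r\ge e+1$ otherwise. There is a polystable sheaf $F$ with a balanced morphism $\wedge^rF\to\mathcal O_X$ whose class lies neither in the closure of $\mathcal U_X(r,\mathcal O_X)^0$ nor in any specialization for $(X,\mathcal O_X)$.*

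*Proof.* Suppose that $O$ is Gorenstein. Let $\mathcal J$ be obtained from $\mathcal O_X$ by replacing its stalk at $p$ with the lattice $J$ of Lemma 2.1. By duality, $[J^*]=2$ and $J^{**}=J$. Put
$$F=\mathcal I_p(q)^{\oplus2}\oplus\mathcal J^*(-2q)\oplus\mathcal O_X^{\oplus(r-3)}.$$
All summands have rank one and degree zero, so $F$ is polystable. Since $[F_p]=0$ and $D(F_p)=\mathfrak m^2J^*\subset O$, multiplication defines a balanced $\varphi:\wedge^rF\to\mathcal O_X$.

Any balanced morphism is $u\varphi$ with $u\in\Lambda$, and for it the ideal in Lemma 1.2(1) is $u^{-1}O'J$. If this were contained in $O$, we would have $J\subset u(O:O')=u\mathfrak m$. So $F$ violates Lemma 1.2(1).

Suppose now that $O$ is not Gorenstein, and take $G$ from Lemma 2.2. Let $Q$ be obtained from $\mathcal O_X(-q)$ by replacing its stalk at $p$ with $O+\mathbb C\lambda_1$. The sheaf
$$F_1=G\oplus Q^{\oplus(e-1)}\oplus\mathcal O_X^{\oplus(r-e-1)}$$
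is polystable of degree zero. Its stalk $M$ at $p$ satisfies $[M]=e$ and $D(M)\subset O'$.

A general $x\in\mathfrak m$ has $\dim O/xO=e$, and $O'\subset x^{-1}O$. So there is a balanced morphism from $\wedge^rF_1$ to a line bundle $L_1$ of degree zero with stalk $x^{-1}O$. Tensor one summand $Q$ by $L_1^{-1}$. This gives a polystable $F$ with a balanced morphism to $\mathcal O_X$. We have $M^*=\mathfrak m^{\oplus(e+1)}\oplus O^{r-e-1}$, so
$$\deg F^*+\deg F=[M^*]+[M]=-1 .$$
Thus $F$ violates Lemma 1.2(2). ∎

**Remark 2.4.** In the Gorenstein case, the same proof applies to $F=\mathcal I_p(q)^{\oplus2}$ and $L=\mathcal J(2q)$. So (b) already fails in rank two, for every smoothing of this pair $(X,L)$.

## §3 Linkage of modules of finite length

Let $R=\mathbb C\{x,y\}$, with maximal ideal $\mathfrak n$. We consider pairs $(T,I)$, where $T$ is an $R$-module of length $\ell$ and $I\subset R$ is an ideal of colength $\ell$.

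**Definition 3.1.** The pair $(T,I)$ is *smoothable* if $T$ and $V(I)$ extend to flat families $T_t$ and $W_t$ on $\mathbb C^2$ over a disc, such that $W_t$ is reduced and $T_t\cong\mathcal O_{W_t}$ for $t\ne0$.

After choosing a basis of $T$, a pair is a point of the product of the commuting variety with the Hilbert scheme. Smoothability means that this point lies in the closure of the locus where the scheme is reduced and the module is its structure sheaf. It is therefore a Zariski closed condition. It implies $IT=0$.

We produce smoothable pairs by changing the two generators of a complete intersection ideal alternately. This is modelled on linkage of ideals [PS], and the matrices $A,B$ below are matrix factorizations in the sense of Eisenbud [Ei].

**Lemma 3.2.** *Let $O=R/(f)$ be reduced. Let $M$ be a lattice of rank $r$, and let $\iota,\iota':M\to O^r$ be injections with cokernels $T,T'$. Let $a,a'\in R$ be nonzerodivisors on $O$ with $a'=a\det(\iota'\iota^{-1})$ in $K$. If $(T,(f,a))$ is smoothable, so is $(T',(f,a'))$.*

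*Proof.* Let $\mathcal T$ and $\mathcal W$ be families as in Definition 3.1. By flatness, the ideal of $\mathcal W$ is generated by liftings $\tilde f,\tilde a$ of $f,a$. We work on a small representative of the surface germ $\mathcal Y=\{\tilde f=0\}$.

The surjection $O^r\to T$ lifts to $\mathcal O_{\mathcal Y}^r\to\mathcal T$, and its kernel $\mathcal M$ is a flat deformation of $M$. For $t\neq0$, $W_t$ is a reduced Cartier divisor on $\mathcal Y_t$, so it lies in the smooth locus. Hence, away from the origin, $\mathcal M$ is locally free with determinant $\tilde a\mathcal O_{\mathcal Y}$.

Since $O$ is Gorenstein, $\iota'$ lifts to $\tilde\iota':\mathcal M\to\mathcal O_{\mathcal Y}^r$, as in the proof of Lemma 1.2. Its cokernel $\mathcal T'$ is a flat deformation of $T'$. The map $\det\tilde\iota'$ sends $\tilde a$ to a function $\tilde a'$. This function extends over the origin because $\mathcal Y$ is Cohen–Macaulay, and it lifts $a'$.

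Add to $\tilde\iota'$ the product of $t$ with a general linear combination of generators of $\operatorname{Hom}(\mathcal M,\mathcal O_{\mathcal Y}^r)$. By Sard's theorem, the curve $\{\tilde a'=0\}$ is then generically reduced. For small $t\ne0$ its fibre $W'_t$ is reduced. Moreover $T'_t\cong\mathcal O_{W'_t}$, since $T'_t$ is locally the cokernel of a square matrix whose determinant has simple zeros. ∎

For $n\ge1$ put $q_n=\lfloor3n/2\rfloor$, so that $q_{n+2}=q_n+3$. Let
$$(s_1,\dots,s_6)=\begin{cases}(q_n,q_n,q_n,q_n+1,q_n+1,q_n+1)&\text{for $n$ even},\\ (q_n+1,\dots,q_n+1)&\text{for $n$ odd}.\end{cases}$$
In both cases $\sum s_i=9n+3$.

Let $G_n$ be the set of triples $(\bar u,\bar f,\bar a)$ of the following kind. The binary forms $\bar f,\bar a$ have degrees $q_n,q_{n+1}$ and no common root. The $3\times9$ matrix of forms $\bar u$ fits into an exact sequence on $\mathbb P^1$:
$$0\to\bigoplus_{i=1}^6\mathcal O(-s_i)\xrightarrow{\ \bar v\ }\mathcal O(-n)^6\oplus\mathcal O(-n-1)^3\xrightarrow{\ \bar u\ }\mathcal O^3\to0.\tag{3.1}$$
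Since the $s_i$ differ by at most one, $G_n$ is open in an affine space.

A *lifting* $(u,f,a)$ of such a triple is obtained by adding terms of higher order from $R$. We filter $R^3$ by the powers of $\mathfrak n$. We filter $R^9$ in the same way, with its basis vectors placed in degrees $n$ and $n+1$ as in (3.1).

**Lemma 3.3.** *Let $(u,f,a)$ be a lifting, and let $T=\operatorname{coker}u$. Let $\bar h$ be a homogeneous $9\times3$ matrix with $\bar u\bar h=\bar f\cdot\mathrm{Id}$.*

1. *Such an $\bar h$ exists. The matrices $\bar h,\bar v$ have liftings $h,v$ with $uh=f\cdot\mathrm{Id}$ and $\ker u=\operatorname{im}v$.*
2. *$\operatorname{gr}T$ is the graded cokernel of $\bar u$. Both $T$ and $R/(f,a)$ have length $q_nq_{n+1}$.*

*Proof.* For $j\ge q_n$ we have $H^1(\mathcal O(j-s_i))=0$, so $\bar u$ is onto in degree $j$. This gives $\bar h$. By Nakayama's lemma, $u$ maps the $j$-th step of the filtration onto $\mathfrak n^jR^3$ for $j\ge q_n$.

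All columns of $\bar h$ and $\bar v$ have degree at least $q_n$. We can therefore correct them by terms of higher order so that $uh=f\cdot\mathrm{Id}$ and $uv=0$. The filtered complex $0\to R^6\to R^9\to R^3$ has exact associated graded complex. So it is strictly exact, and $\operatorname{gr}T=\operatorname{coker}\bar u$. The length of this module is
$$\tfrac12\Big(\sum s_i^2-6n^2-3(n+1)^2\Big)=q_nq_{n+1}.$$
This is also the length of $R/(f,a)$, since $\bar f$ and $\bar a$ are coprime. ∎

Call a point of $G_n$ *good* if $(\operatorname{coker}u,(f,a))$ is smoothable for all its liftings. The pair depends only on a jet of $(u,f,a)$ of bounded order, and the lengths are constant. So the good points form a closed subset of $G_n$.

We now pass from $G_n$ to $G_{n-1}$, for $n\ge2$. Suppose that $\Delta=\{\bar f=0\}\subset\mathbb P^1$ is reduced, and form the square matrix $\bar A=(\bar h\,|\,\bar v)$. Its graded cokernel is $\operatorname{im}\bar u/\bar f\,\mathbb C[x,y]^3$, which is killed by $\bar f$. Hence
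$$\bar B=\bar f\bar A^{-1}$$
is a matrix of forms. Its first three rows are $\bar u$. It is invertible off $\Delta$. On $\Delta$ it has rank three, since there $\bar A\bar B=0$ and $\bar v$ has rank six.

Let $\bar u'$ consist of the last three rows of $\bar B$. The last three columns of $\bar A$ have degree $q_n+1$, so $\bar u'$ has six columns of degree $n-1$ and three of degree $n$.

Let $C_n$ be the variety of all $(\bar u,\bar f,\bar a,\bar A)$ such that $\Delta$ is reduced and $\bar u'$ has rank three on $\Delta$. It is open in a bundle of affine spaces over $G_n$.

At a point of $C_n$, the first six columns of $\bar A$ give an injection into the kernel bundle of $\bar u'$. It is an isomorphism because the degrees agree. The degrees of these columns, lowered by one, are the numbers $s_i$ for $n-1$. Thus $\bar u'$ satisfies (3.1) for $n-1$.

On $\Delta$ we have $\bar u'=\theta\bar u$ for an isomorphism $\theta:\mathcal O_\Delta^3\to\mathcal O_\Delta(-1)^3$. Define the nowhere vanishing section
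$$\bar a'=\bar a\det\theta\in H^0(\Delta,\mathcal O(q_{n-1})).$$
It comes from a binary form, necessarily unique, exactly when its image in $H^1(\mathbb P^1,\mathcal O(q_{n-1}-q_n))$ is zero. This space is zero for odd $n$ and has dimension one for even $n$. Let $C_n'\subset C_n$ be the locus where the image is zero. We obtain a morphism
$$\psi:C'_n\to G_{n-1},\qquad(\bar u,\bar f,\bar a,\bar A)\mapsto(\bar u',\bar a',\bar f).$$

**Lemma 3.4.**

1. *If $\psi(c)$ is good, then the image of $c$ in $G_n$ is good.*
2. *The image of $\psi$ contains every $(\bar u',\bar a',\bar f)\in G_{n-1}$ such that $\bar f$ has simple roots.*

*Proof.* (1) Let $(u,f,a)$ be any lifting. Then $O=R/(f)$ is an ordinary $q_n$-fold point. Take $h,v$ from Lemma 3.3, and put $A=(h\,|\,v)$. The matrix $u$ identifies $M=\operatorname{coker}A$ with $\operatorname{im}u/fR^3$. This gives an injection $\iota:M\to O^3$ with cokernel $\operatorname{coker}u$.

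Since $fM=0$, the matrix $B=fA^{-1}$ has entries in $R$. Since $\bar A$ is injective, comparison of initial terms in $AB=f\cdot \mathrm{Id}$ shows that $B$ lifts $\bar B$. Its last three rows $u'$ therefore lift $\bar u'$. They induce a map $\iota':M\to O^3$ with cokernel $\operatorname{coker}u'$. This cokernel has finite length, so $\iota'$ is injective.

Put $a'=a\det(\iota'\iota^{-1})$. On a given branch of $O$, the determinant is the ratio of corresponding maximal minors of $u'$ and $u$. We can choose these minors with initial forms nonzero in the tangent direction of the branch. So $a'-\bar a'$ has order at least $q_{n-1}+1\ge q_n-1$ on every branch.

At an ordinary $q_n$-fold point, the elements of $K$ of order at least $j$ on all branches form $\mathfrak n^jO$, provided that $j\ge q_n-1$. Thus $a'$ is represented by an element of $R$ with initial form $\bar a'$. By hypothesis, $(\operatorname{coker}u',(a',f))$ is smoothable. Now apply Lemma 3.2 with $\iota$ and $\iota'$ exchanged.

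(2) Let $\bar v'$ be the kernel matrix of $\bar u'$. Since $\bar u'$ is onto in degree $q_n$, we can choose $\bar h'$ with $\bar u'\bar h'=\bar f\cdot\mathrm{Id}$. Put $\bar A=(\bar v'\,|\,\bar h')$. After all row and column degrees are raised by one, its column degrees are $q_n,q_n,q_n,s_1,\dots,s_6$.

As before, $\bar B=\bar f\bar A^{-1}$ is a matrix of forms which has rank three on $\Delta$. Its last three rows are $\bar u'$. So its first three rows $\bar u$ equal $\kappa\bar u'$ on $\Delta$, for some matrix $\kappa$.

For a general linear form $\lambda$, the matrix $\kappa+\lambda\,\mathrm{Id}$ is invertible on $\Delta$. Replace $\bar u$ by $\bar u+\lambda\bar u'$, and make the inverse column operation on $\bar A$. Now $\bar u$ has rank three everywhere, and by degrees the last six columns of $\bar A$ give its kernel.

Finally, $\bar a'\det(\kappa+\lambda\,\mathrm{Id})$ is the restriction to $\Delta$ of a form $\bar a$ of degree $q_{n+1}$, because $q_{n+1}\ge q_n-1$. This gives the required point of $C'_n$. ∎

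**Lemma 3.5.** *The good locus has an irreducible component $\mathcal H_n$ of codimension at most $\lfloor n/2\rfloor$ in $G_n$. At a general point of $\mathcal H_n$, the form $\bar a$ has simple roots.*

*Proof.* The good locus is stable under adding to $\bar a$ a multiple of $\bar f$, and so is each of its components. The second assertion thus follows from Bertini's theorem.

The set $G_1$ is not empty: take for $\bar u$ the direct sum of three copies of $(x,y,0)$. Every lifting of a point of $G_1$ has $T=(R/\mathfrak n)^3$ and, in suitable coordinates, $I=(y,x^3)$. This pair is smoothed by three points moving along $y=0$. So we take $\mathcal H_1=G_1$.

By Lemma 3.4(2), $\psi^{-1}(\mathcal H_{n-1})$ is not empty. The variety $G_{n-1}$ is smooth. The locus $C'_n$ is all of $C_n$ for odd $n$, and is locally given by one equation for even $n$. Hence $\psi^{-1}(\mathcal H_{n-1})$ has codimension at most $\lfloor n/2\rfloor$ in $C_n$. The same bound holds for its image in $G_n$, which consists of good points by Lemma 3.4(1). ∎

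For a submodule $N\subset R^r$, we call $(N,I)$ smoothable if $(R^r/N,I)$ is. Dimensions are taken in the product of the Quot scheme and the Hilbert scheme.

**Lemma 3.6.**

1. *There is a form $\bar w$ of degree $18$ with simple roots which has the following property. For $r\ge3$ and any $w\in R$ with initial form $\bar w$, the smoothable pairs $(N,I)$ of colength $288$, with $w\in I$ and $I/(w)$ principal, form a set of dimension at least $288r+3$.*
2. *For $r\ge2$, the smoothable pairs $(N,\mathfrak n^3)$ form a set of dimension at least $6r-5$.*

*Proof.* Passing from $r$ to $r+1$ adds $\ell$ to the dimension, because the new basis vector can be sent to any element of $R^r/N$. So we may take $r=3$ in (1) and $r=2$ in (2).

(1) Take $n=11$. Then $q_{11}=16$, $q_{12}=18$, and all $s_i$ equal $17$. Let $\bar w$ be the third entry of a general point of $\mathcal H_{11}$.

Consider the vector space of pairs $(u,f)$, modulo a high power of $\mathfrak n$, where $u$ has six columns in $\mathfrak n^{11}R^3$ and three in $\mathfrak n^{12}R^3$, and $f\in\mathfrak n^{16}$. The condition $(\bar u,\bar f,\bar w)\in\mathcal H_{11}$ defines a nonempty locally closed subset of codimension at most $5$. On this subset, the pair $(N,I)=(\operatorname{im}u,(f,w))$ is smoothable.

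By (3.1) and Lemma 3.3, the graded pieces of $T=R^3/N$ in degrees $11,\dots,16$ have dimensions $30,24,18,12,6,0$. If $(N,I)$ is given, the columns of $u$ must lie in $N$ and $f$ must lie in $I$. These are linear conditions of codimension
$$6\dim\mathfrak n^{11}T+3\dim\mathfrak n^{12}T+\dim\mathfrak n^{16}/I=540+180+152=872.$$
So the pairs $(N,I)$ fill a set of dimension at least $872-5=3\cdot288+3$.

(2) Let $\mathfrak n^4\subset I'\subset\mathfrak n^3$ with $\dim\mathfrak n^3/I'=1$, and put $T=\mathfrak n/I'$. The Hilbert scheme of nested subschemes of lengths $6$ and $7$ in the plane is irreducible ([Ch]). So $V(\mathfrak n^3)\subset V(I')$ is a limit of reduced schemes $W_t\subset W_t\cup\{z_t\}$. The kernels of $\mathcal O_{W_t\cup\{z_t\}}\to\mathbb C_{z_t}$ form a flat family with limit $T$. Hence $(T,\mathfrak n^3)$ is smoothable.

The ideal $I'$ varies in a $\mathbb P^3$. It is determined by $T$, since the presentation of $T$ on the generators $x,y$ gives $\operatorname{Fitt}_0T=I'$. The surjections $R^2\to T$ form a set of dimension $12$. Moreover
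$$\dim\operatorname{Aut}T\le\dim\operatorname{Hom}(\mathfrak n,T)=12-\dim\mathfrak nT=8.$$
So their kernels fill a set of dimension at least $3+12-8=7$. ∎

## §4 Dependence of the specialization on the smoothing

We first adapt the usual proof that a general bundle on a smooth curve is stable.

**Lemma 4.1.** *Let $Y$ be an integral projective curve of arithmetic genus $g$ and geometric genus $\tilde g\ge2$. Every torsion free sheaf $F_0$ on $Y$ is locally isomorphic to a stable sheaf of the same degree.*

*Proof.* Let $D$ be an effective divisor of large degree in the smooth locus. Near $F_0(-D)$, the Quot scheme of subsheaves $F\subset F_0$ of the same colength is smooth, and $H^1(\mathcal Hom(F,F_0))=0$. On such a neighbourhood, the Kodaira–Spencer map $\operatorname{Hom}(F,F_0/F)\to H^1(\mathcal End\,F)$ is onto. It suffices to find a stable $F$ there, for then $F(D)$ is the sheaf we want.

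Suppose that there is none. Then the neighbourhood is dominated by a relative Quot scheme of sequences $0\to F'\to F\to F''\to0$, where $F',F''$ are torsion free of positive ranks $r',r''$ and $\mu(F')\ge\mu(F'')$. By generic smoothness, some such sequence extends along every tangent vector at $F$. Hence the map
$$H^1(\mathcal End\,F)\to H^1(\mathcal Hom(F',F''))\subset\operatorname{Ext}^1(F',F'')$$
is zero. It is also onto $H^1(\mathcal Hom(F',F''))$, since the map of sheaves is generically onto. So this group vanishes.

At a singular point, $r'$ general elements of $F'_p$ form a basis of the module generated by $F'_p$ over the normalization. Thus $F'$ contains a vector bundle $E'$ of colength at most $r'(g-\tilde g)$. Riemann–Roch gives
$$\chi(\mathcal Hom(F',F''))\le\chi(\mathcal Hom(E',F''))\le r'r''(1-\tilde g)<0,$$
a contradiction. ∎

Now let $X$ have planar singularities. There is a projective family $\mathcal C\to\mathcal B$ of integral locally planar curves over a smooth irreducible variety, which is versal at every point and has $X$ as a fibre. Any deformation of the singularities of a fibre is induced by a deformation of that fibre (see [FGS, Section A]). In particular, the general fibre is smooth. Let
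$$\Gamma\subset\mathcal U(r,d)_{\mathcal B}\times_{\mathcal B}\mathcal U(1,d)_{\mathcal B}$$
be the closure of the graph of the determinant over the smooth fibres.

The projection $\Gamma\to\mathcal U(1,d)_{\mathcal B}$ is proper. So the set $\Xi\subset\mathcal U(1,d)_{\mathcal B}$ over which its fibres have dimension greater than $(r^2-1)(g-1)$ is closed. The relative Jacobian acts on $\Gamma$ by $(F,L)\mapsto(F\otimes N,L\otimes N^r)$. Since Jacobians are divisible groups, $\Xi$ is stable under twisting by line bundles of degree zero.

**Lemma 4.2.** *Let $Y$ be a fibre of $\mathcal C$ of geometric genus at least two. Assume that it has a single singular point $p$, with local equation $w$.*

1. *If the initial form of $w$ is a nonzero multiple of the form $\bar w$ in Lemma 3.6(1), and $r\ge3$, then every line bundle of degree $d$ on $Y$ lies in $\Xi$.*
2. *If $p$ is an ordinary quadruple point, then some point of $\mathcal U_Y(1,d)$ lies in $\Xi$.*

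*Proof.* Put $(\ell,c)=(288,3)$ in case (1), and $(\ell,c)=(6,-5)$ in case (2). Let $V$ be an irreducible component of maximal dimension of the corresponding set of smoothable pairs in Lemma 3.6. Then $\dim V\ge r\ell+c$.

For $(N,I)\in V$, the element $w$ lies in $I$ and so kills $R^r/N$. We may therefore regard $N$ as a submodule of $O^r$, where $O=R/(w)$. The group $\mathrm{GL}_r(O)$ acts on these pairs through a connected algebraic group, so it preserves $V$.

Let $\mathfrak M$ be the stack of triples $(E,N,I)$, where $E$ is a vector bundle of rank $r$ and degree $d+\ell$ on $Y$, and $(N\subset E_p,I)$ belongs to $V$. It has pure dimension $r^2(g-1)+\dim V$. A triple defines a subsheaf $F\subset E$ with $E/F=E_p/N$, and a sheaf $L=I\cdot\det E$. Both have degree $d$. By Lemma 4.1, the open substack $\mathfrak M^s$ where $F$ is stable is not empty.

We claim that $(F,L)\in\Gamma$ for every point of $\mathfrak M^s$. Choose families $\mathcal T,\mathcal W$ smoothing $(E_p/N,I)$, and lift $w$ to an element $\tilde w$ of the ideal of $\mathcal W$. After adding to $\tilde w$ the product of $t$ with a general element of this ideal, we may assume that $W_t$ lies in the smooth locus of the curve $\tilde w(\cdot,t)=0$ for small $t\ne0$.

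Extend this local deformation to a deformation $Y_t$ of $Y$, and extend $E$ to vector bundles $E_t$. The surjection $E\to E_p/N$ lifts to $E_t\to T_t$. Its kernels $F_t$ and the sheaves $L_t=\mathcal I_{W_t}\det E_t$ are flat deformations of $F$ and $L$. For small $t\ne0$, $F_t$ is a stable vector bundle with determinant $L_t$. Such a bundle deforms to nearby smooth curves, so $(F_t,L_t)\in\Gamma$. The claim follows.

For fixed $F$, the possible bundles $E\supset F$ form a family of dimension at most $r\ell$. Indeed $E^*\subset F^*$ has colength $\ell$, and the tangent space $\operatorname{Hom}(E^*,F^*/E^*)$ of the Quot scheme has dimension $r\ell$.

For fixed $E$ and $L$ there are only countably many $I$. Any two differ by a rational function invertible on $Y\smallsetminus\{p\}$, and such functions are countable up to scalars.

A stable sheaf has automorphism group $\mathbb C^*$. So the image of $\mathfrak M^s$ in $\Gamma$ has dimension at least
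$$r^2(g-1)+c+1.$$

In case (1), $L$ varies in a Picard variety of dimension $g$. Some fibre of $\Gamma$ therefore has dimension at least $(r^2-1)(g-1)+3$. By twisting, this holds over every line bundle of degree $d$.

In case (2), $\mathfrak n^3O$ is the conductor. So $L$ is the direct image of a line bundle on the normalization, and varies in a family of dimension $g-6$. Some fibre therefore has dimension at least $(r^2-1)(g-1)+1$. ∎

**Theorem 4.3.** *Let $X$ have planar singularities. If $X$ has a point of multiplicity at least $19$ and $r\ge3$, then for every line bundle $L$ the specializations for $(X,L)$ have infinitely many different supports. If $X$ has a point of multiplicity at least $4$ and $g\ge8$, then for every $r\ge2$ and $d$ the same holds for some $L\in\mathcal U_X(1,d)$.*

*Proof.* Let $w_0$ be the local equation of $X$ at the given point. Choose $w_1\in R$ having no common factor with $w_0$. In the first case let its initial form be $\bar w$, and in the second case a quartic with simple roots.

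Deform $X$ so that this singularity deforms as $w_0+\epsilon w_1$ and all the others are smoothed. For general small $\epsilon$, Sard's theorem shows that the fibre $Y_\epsilon$ has exactly one singular point. It is an ordinary point of multiplicity $18$ or $4$ respectively.

In the first case $g\ge\binom{19}2=171$, so $Y_\epsilon$ has geometric genus $g-153\ge2$. In the second case its geometric genus is $g-6\ge2$. Thus Lemma 4.2 applies to $Y_\epsilon$.

In the first case, any line bundle $L$ on $X$ extends to the curves $Y_\epsilon$. Since $\Xi$ is closed, $(X,L)\in\Xi$. In the second case, the image of $\Xi$ in $\mathcal B$ is closed by properness, so $(X,L)\in\Xi$ for some $L$.

Let $\gamma$ be any point in the fibre of $\Gamma$ over $(X,L)$. There is a map $S\to\Gamma$ sending the closed point to $\gamma$ and the generic point into the graph over the smooth curves. Its projection to $\mathcal U(1,d)_{\mathcal B}$ is a smoothing of $(X,L)$ whose specialization contains $\gamma$.

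The specializations thus cover a set of dimension greater than $(r^2-1)(g-1)$. Each of them has dimension $(r^2-1)(g-1)$, so infinitely many supports occur. ∎
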